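\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Cscr}{\mathcal{C}}
\DeclareMathOperator{\weight}{weight}

\title{Better Approximation Ratios for\\ Zero-Skew and Bounded-Skew Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a $\frac72$-approximation algorithm for the zero-skew tree problem and a
$6.74$-approximation algorithm for the bounded-skew tree problem.
Both apply to every finite metric space, whether or not the position of the root is prescribed.
The best previous ratios, $4$ and $14$, were obtained by Zelikovsky and M\u{a}ndoiu \cite{ZM} in 2001.
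\end{abstract}

\section{Introduction}

The \textsc{Bounded-Skew Tree} problem asks for a shortest rooted tree whose leaves are given sinks in a metric space,
subject to the condition that the lengths of any two root-leaf paths differ by at most a given bound $b$.
The tree may branch at any point of the space, and an edge may be longer than the distance between its ends.
This is a basic model for distributing a clock signal on a chip.
The case $b=0$ is the \textsc{Zero-Skew Tree} problem, and for large $b$ we obtain the Steiner tree problem.

Charikar, Kleinberg, Kumar, Rajagopalan, Sahai, and Tomkins \cite{CKKRST} found the first constant-factor approximations,
with ratios $2e$ for zero skew and $16.86$ for bounded skew.
Zelikovsky and M\u{a}ndoiu \cite{ZM} lowered these ratios to $4$ and $14$.
To our knowledge, neither bound has been improved in the 25 years since. We improve both.
Throughout, $n$ is the number of sinks and $m$ is the number of points in the metric space.

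\begin{theorem}\label{thm:zst}
\textsc{Zero-Skew Tree} has a deterministic $\frac72$-approximation algorithm with running time $O(n^2m)$.
\end{theorem}

\begin{theorem}\label{thm:bst}
Every $\rho$-approximation algorithm for the Steiner tree problem yields a
$(\frac72+\frac73\rho)$-approximation algorithm for \textsc{Bounded-Skew Tree}.
In particular, a ratio below $6.74$ can be achieved in polynomial time.
\end{theorem}

With the Steiner tree algorithm of the recent preprint \cite{LZZZ}, the ratio in Theorem~\ref{thm:bst} is below $6.51$.

\subsection{Outline}

We maintain a collection of trees, each with its root at a sink that we call its \emph{anchor},
and merge two of them at a time.
In the algorithm of \cite{ZM}, the shallower tree is extended to the anchor of the deeper one.
This is wasteful if the two trees have about the same depth and some point lies roughly halfway between the anchors.
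Then it is cheaper to let the trees meet at that point and return to an anchor together.

A general metric space need not contain such a point.
However, the lower bound used in \cite{ZM} can be tight only if the optimum solution itself branches at such points.
We therefore select pairs of anchors by a \emph{price} that reflects their best meeting point.
The price is the average of upper bounds on the costs of the two ways to merge; the difference of the depths cancels in this average.
For zero skew, the prices of the selected pairs sum to at most $\frac72$ times the optimum.

Meeting away from the anchors creates a difficulty.
A much shallower tree has to be attached far below the root of the deeper one,
and at the required depth the deeper tree may be away from its anchor.
In this case we undo part of an earlier merge, which is affordable because prices never decrease.

For bounded skew, we obtain the initial trees by cutting up a Steiner tree.
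In the analysis of the merging procedure, each initial tree is charged $2b$.
We show how to cut so that the initial trees and these charges together cost at most $\frac73$ times the length of the Steiner tree.

\subsection{Formal problem description}

\begin{definition}[\textsc{Bounded-Skew Tree}]
An instance consists of a finite metric space $(M,d)$, a nonempty set $S\subseteq M$ of \emph{sinks},
a \emph{skew bound} $b\ge0$, and optionally a \emph{source} $z\in M$.
A feasible solution is a rooted tree $T$ with positions $\pi:V(T)\to M$ and edge lengths such that
\begin{itemize}\itemsep0pt
\item every edge $\{v,w\}$ has length at least $d(\pi(v),\pi(w))$,
\item $\pi$ maps the leaves bijectively to $S$, and maps the root to $z$ if a source is given, and
\item the lengths of any two root-leaf paths differ by at most $b$.
\end{itemize}
We want to minimize the total edge length $\ell(T)$.
\textsc{Zero-Skew Tree} is the special case $b=0$.
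\end{definition}

Let $\OPT$ denote the minimum, and write $t^+:=\max\{t,0\}$.
We say that a vertex $v$ is \emph{at} the point $\pi(v)$. Several vertices can be at the same point.
It is convenient to express the skew bound by heights.

\begin{definition}[timed tree]
A \emph{timed tree} is a rooted tree $T$ with positions $\pi:V(T)\to M$ and \emph{heights} $h:V(T)\to\mathbb{R}$ such that
$h(w)-h(v)\ge d(\pi(v),\pi(w))$ whenever $w$ is the parent of $v$.
The length of this edge is $h(w)-h(v)$.
The tree \emph{serves} a sink $s$ if it has a vertex at $s$ with height in $[0,b]$.
\end{definition}

\begin{proposition}\label{prop:timed}
Every feasible solution can be turned into a timed tree that serves all sinks, and vice versa,
in linear time and without increasing the length or moving the root.
\end{proposition}

\begin{proof}
Given a feasible solution whose longest root-leaf path has length $H$,
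let $h(v)$ be $H$ minus the length of the path from the root to $v$. All leaves then have heights in $[0,b]$.
Conversely, choose for each sink a vertex serving it, and give this vertex a new child with the same position and height.
Delete every old vertex that has no new descendant.
The length of a root-leaf path is the height difference of its ends, so these lengths differ by at most $b$.
\end{proof}

\subsection{Related work}

In the rectilinear plane, a shortest zero-skew tree with a given topology can be computed by deferred-merge embedding \cite{CHHBK}.
Cong, Kahng, Koh, and Tsao \cite{CKKT} extended this method to heuristics for bounded skew.
When the topology is not given, both problems are NP-hard in general metric spaces \cite{CKKRST}.
Zelikovsky and M\u{a}ndoiu \cite{ZM} obtained ratio $3$ for zero skew in metrically convex spaces, which include the rectilinear plane,
and ratio $9$ for bounded skew in the rectilinear plane.
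We improve the second of these bounds (Section~\ref{sec:final}), but not the first.
The known bounds are collected in \cite{HK}.

For the Steiner tree problem, Byrka, Grandoni, Rothvo\ss, and Sanit\`a \cite{BGRS} gave a
$(\ln4+\varepsilon)$-approximation algorithm for every fixed $\varepsilon>0$.
Li, Zeng, Zhang, and Zhang \cite{LZZZ} recently gave a deterministic $1.288$-approximation algorithm.
In the rectilinear plane there is a polynomial-time approximation scheme due to Arora \cite{Arora}.

\subsection{Review of the previous algorithms}\label{sec:review}

The zero-skew algorithm of \cite{ZM} computes a rooted spanning tree on the sinks by a variant of Kruskal's algorithm
and then stretches it. In our terminology it can be described as follows.
Start with one single-vertex tree for each sink.
Repeatedly take the two trees whose anchors $u$ and $v$ are closest, extend the lower one to the anchor of the higher one,
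and join them there.
Such a step adds length at most $2d(u,v)$.
The distances $d(u,v)$ sum to at most $2\,\OPT$, by a lower bound that is valid for every ordering of the sinks.
This gives ratio $4$.
In a convex space the two trees can meet anywhere between $u$ and $v$, and $2d(u,v)$ improves to $\frac32d(u,v)$.

We keep this greedy framework. Our Lemma~\ref{lem:lower} refines the lower bound of \cite{ZM},
and construction (a) in Lemma~\ref{lem:merge} is their merge.
Construction (b) is a discrete counterpart of their saving in convex spaces.
For bounded skew, the plan of first covering the sinks by small trees and then connecting these by a zero-skew algorithm
also goes back to \cite{CKKRST,ZM}. Our proofs do not assume any result of these two papers.

\section{Overview of the new algorithm}

The algorithm has two phases, and the following notion is the interface between them.

\begin{definition}[clustering]
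A \emph{cluster} is a timed tree whose root has height in $[b,3b]$ and is at a sink, called its \emph{anchor}.
A \emph{clustering} of a set $X\subseteq S$ is a set $\Cscr$ of clusters with distinct anchors in $X$
such that every sink in $X$ is served by some cluster. We define
\[
\weight(\Cscr)\ :=\ \sum_{T\in\Cscr}\bigl(\ell(T)+2b\bigr).
\]
\end{definition}

The second phase merges the clusters. We analyze it in Section~\ref{sec:merging}.

\begin{theorem}\label{thm:merging}
From a clustering $\Cscr$ of $S$ we can compute a feasible solution of length at most
\[
\weight(\Cscr)-2b+\tfrac72\,\OPT .
\]
This takes $O(n^2m)$ time plus time linear in the size of $\Cscr$.
\end{theorem}

For $b=0$ the sinks themselves form a clustering of weight zero.
For $b>0$ the first phase computes a clustering from a Steiner tree, as we show in Section~\ref{sec:clustering}.

\begin{theorem}\label{thm:clustering}
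Let $b>0$. From a Steiner tree $F$ for $S$ we can compute a clustering $\Cscr$ of $S$ with
\[
\weight(\Cscr)\ \le\ \tfrac73\,\ell(F)+2b .
\]
This takes $O(n^2)$ time plus time linear in the size of $F$.
\end{theorem}

\section{Merging clusters}\label{sec:merging}

We first define prices and compare them to $\OPT$.
Then we show that two trees can be merged at a cost of at most their price or $2b$, whichever is larger.

\subsection{Prices and a lower bound}

\begin{definition}[price]
The \emph{price} of two sinks $u$ and $v$ is
\[
p(u,v)\ :=\ \min_{x\in M}\Bigl(2\max\{d(u,x),d(v,x)\}+\tfrac32\min\{d(u,x),d(v,x)\}\Bigr).
\]
A point $x$ attaining the minimum is a \emph{meeting point} of $u$ and $v$.
\end{definition}

Let $R\ge r$ be the distances from a meeting point to the two sinks.
Then $p(u,v)=2R+\frac32r\ge\frac74(R+r)$, and hence
\begin{equation}\label{eq:price}
d(u,v)\ \le\ R+r\ \le\ \tfrac47\,p(u,v)
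\qquad\text{and}\qquad
r\ \le\ \tfrac27\,p(u,v).
\end{equation}
If no source is given, distances to $z$ are to be read as zero in the rest of this section.

\begin{lemma}\label{lem:lower}
For any distinct sinks $w_1,\dots,w_k$,
\[
\sum_{i=1}^{k-1}\max\Bigl\{2b,\ \min_{j>i}p(w_i,w_j)\Bigr\}+d(w_k,z)\ \le\ 2b(k-1)+\tfrac72\,\OPT .
\]
\end{lemma}

\begin{proof}
View an optimum solution as a timed tree, and let $v_i$ be the leaf at $w_i$.
For $i<k$, let $x_i$ be the first vertex on the path from $v_i$ to the root that is an ancestor of some $v_j$ with $j>i$.
Let $x_k$ be the root. Let $Q_i$ be the path from $v_i$ to $x_i$.
If an edge belongs to $Q_i$, then $i$ is the largest index for which $v_i$ lies below this edge.
So the paths are edge-disjoint, and $\sum_i\ell(Q_i)\le\OPT$.

Let $i<k$, and choose $j>i$ such that $x_i$ is an ancestor of $v_j$.
Since $h(v_i),h(v_j)\in[0,b]$, we have
\[
d(w_i,\pi(x_i))\ \le\ \ell(Q_i)
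\qquad\text{and}\qquad
d(w_j,\pi(x_i))\ \le\ h(x_i)-h(v_j)\ \le\ \ell(Q_i)+b .
\]
Therefore $p(w_i,w_j)\le2(\ell(Q_i)+b)+\frac32\ell(Q_i)$, and the $i$-th summand is at most $2b+\frac72\ell(Q_i)$.
Adding these bounds and $d(w_k,z)\le\ell(Q_k)$ proves the lemma.
\end{proof}

\subsection{Merging two trees}

In order to attach a low tree to a high one, we keep track of a path in each tree that returns to the anchor after every step away from it.

\begin{definition}[spine]
Let $T$ be a timed tree whose root is at a sink $w$, and let $\lambda\ge0$.
A \emph{$\lambda$-spine} of $T$ is the path $y_0,y_1,\dots,y_q$ from some vertex $y_0$ to the root $y_q$, provided that
\begin{enumerate}[(i)]\itemsep0pt
\item $y_0$ is at $w$ and $h(y_0)\le3b$, and
\item if $y_i$ is not at $w$, then $y_{i-1}$ and $y_{i+1}$ are at $w$ and $h(y_{i+1})-h(y_i)\le\lambda$.
\end{enumerate}
\end{definition}

The root of a cluster by itself forms a $0$-spine, and a $\lambda$-spine is a $\lambda'$-spine for every $\lambda'\ge\lambda$.

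\begin{lemma}\label{lem:merge}
Let $u$ and $v$ be distinct sinks, and let $\lambda:=\frac27p(u,v)$.
Let $T_u$ and $T_v$ be timed trees with $\lambda$-spines whose roots are at $u$ and $v$, respectively, and have height at least $b$.
Then we can construct a timed tree $T$ with a $\lambda$-spine such that $T$ serves all sinks served by $T_u$ or $T_v$,
its root is at $u$ or $v$ and has height at least $b$, and
\[
\ell(T)\ \le\ \ell(T_u)+\ell(T_v)+\max\{2b,\ p(u,v)\}.
\]
\end{lemma}

\begin{proof}
Let $h_u$ and $h_v$ be the heights of the two roots. By symmetry we may assume $\delta:=h_u-h_v\ge0$.
In all constructions below, every old vertex keeps its position and height. So all sinks remain served.

\medskip\noindent
\emph{Case 1: $\delta\le d(u,v)$.}
Let $x$ be a meeting point of $u$ and $v$, let $R\ge r$ be its distances to these sinks,
and let $w\in\{u,v\}$ satisfy $d(w,x)=r$. We take the cheaper of two constructions.
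\begin{enumerate}[(a)]
\item Create a new root at $u$ with height $h_v+d(u,v)\ge h_u$, and make both old roots its children.
The added length is
\[
2d(u,v)-\delta\ \le\ 2R+2r-\delta .
\]
Appending the new root to the spine of $T_u$ gives a $\lambda$-spine.
\item Create a vertex $y$ at $x$ with height $h_u+R$, and make both old roots its children.
Make $y$ the child of a new root at $w$ with height $h_u+R+r$.
The three new edges have lengths $R$, $R+\delta$, and $r$, so the added length is
\[
2R+r+\delta .
\]
Appending $y$ and the new root to the spine of $T_w$ gives a $\lambda$-spine, because $r\le\lambda$ by \eqref{eq:price}.
\end{enumerate}
The average of the two bounds is $2R+\frac32r=p(u,v)$.

\medskip\noindent
\emph{Case 2: $\delta>d(u,v)$.}
Now the root of $T_u$ becomes the root of $T$.
Let $y_0,\dots,y_q$ be the spine of $T_u$, and let $t:=h_v+d(u,v)$. Note that $t<h_u$.

If $t\le h(y_0)$, we make the root of $T_v$ a child of $y_0$ and keep the spine.
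The new edge has length $h(y_0)-h_v$, which is at least $d(u,v)$ and at most $3b-b=2b$.

Otherwise, let $y'$ be the first vertex of the spine that is at $u$ and has height at least $t$.
Let $y$ be the last vertex of the spine before $y'$ that is at $u$. Then $h(y)<t\le h(y')$.
Create a child $y^{\mathrm{new}}$ of $y'$ at $u$ with height $t$.
Detach $y$ from its parent, and make $y$ and the root of $T_v$ children of $y^{\mathrm{new}}$.
The path from $y_0$ to the root now runs through $y$, $y^{\mathrm{new}}$, and $y'$, which are all at $u$.
So it is still a $\lambda$-spine.

Let $y^*$ be the former parent of $y$.
We removed an edge of length $h(y^*)-h(y)$ and inserted edges of total length $h(y')-h(y)+d(u,v)$.
By (ii), either $y^*=y'$, or $y^*$ is a child of $y'$ with $h(y')-h(y^*)\le\lambda$.
Using \eqref{eq:price}, the length grows by at most
\[
d(u,v)+\lambda\ \le\ \tfrac67\,p(u,v). \qedhere
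\]
\end{proof}

\subsection{The greedy algorithm (Proof of Theorem~\ref{thm:merging})}

Let $k:=|\Cscr|$. The algorithm is as follows.
\begin{enumerate}\itemsep0pt
\item Let $W$ be the set of anchors, and let $T_w$ be the cluster with anchor $w$ for each $w\in W$.
\item While $|W|>1$, choose distinct $u,v\in W$ with minimum $p(u,v)$ and merge $T_u$ and $T_v$ by Lemma~\ref{lem:merge}.
If the root of the result is at $w\in\{u,v\}$, call the result $T_w$ and remove the other of the two sinks from $W$.
\item If a source is given, make the root of the remaining tree $T_w$ the child of a new root at $z$, by an edge of length $d(w,z)$.
\item Apply Proposition~\ref{prop:timed}.
\end{enumerate}

Let $p_i$ be the price of the pair chosen in iteration $i$ of step 2.
The set $W$ only shrinks, so $p_1\le\dots\le p_{k-1}$.
By induction, at the beginning of iteration $i$ every tree has a $\frac27p_i$-spine and a root of height at least $b$.
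Hence Lemma~\ref{lem:merge} is always applicable, and the output is feasible.

Let $w_i$ be the sink removed in iteration $i$, and let $w_k$ be the one that remains.
At the beginning of iteration $i$ we have $W=\{w_i,\dots,w_k\}$, and thus $p_i=\min_{j>i}p(w_i,w_j)$.
By Lemmas~\ref{lem:merge} and~\ref{lem:lower}, the length of the output is at most
\[
\sum_{T\in\Cscr}\ell(T)+\sum_{i=1}^{k-1}\max\{2b,p_i\}+d(w_k,z)
\ \le\ \sum_{T\in\Cscr}\ell(T)+2b(k-1)+\tfrac72\,\OPT ,
\]
which is the claimed bound.
Computing and sorting all prices takes $O(n^2m)$ time, and one scan of the sorted list yields the chosen pairs.
Each merge takes $O(n)$ time because a spine has $O(n)$ vertices. \qed

\section{Computing a clustering from a Steiner tree}\label{sec:clustering}

In this section we prove Theorem~\ref{thm:clustering}. We scale the metric so that $b=1$.

The vertices of a Steiner tree have positions in $M$, not necessarily distinct, and the length of an edge is the distance between its ends.
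We call a Steiner tree for $X\subseteq S$ \emph{normal} if its leaves correspond bijectively to the sinks in $X$ and all other vertices have degree three.
For $|X|=1$ this is a single vertex.
Every Steiner tree can be made normal without increasing its length:
attach a new leaf for each sink by an edge of length zero, repeatedly delete all other leaves,
shortcut vertices of degree two, and split vertices of degree more than three using edges of length zero.

A \emph{branch} at a vertex $v$ consists of an edge incident to $v$ and everything behind this edge.
The \emph{sides} of an edge are the two components that remain when the edge is deleted.
In a normal tree, every branch and every side contains a leaf.

Most of the work goes into short trees.

\begin{lemma}\label{lem:short}
Let $F$ be a normal Steiner tree for $X\subseteq S$ of length $L\le4$.
In $O(|X|^2)$ time we can compute a clustering of $X$ of weight at most
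\[
L+\max\bigl\{2+\tfrac13L,\ \tfrac43L\bigr\}.
\]
\end{lemma}

This bound is increasing in $L$. It equals $2+\frac43L$ for $L\le2$ and $\frac73L$ for $L\ge2$.
We first derive the theorem from the lemma, by splitting the tree in the way that is standard for tree covers (see, e.g., \cite{EGKRS}).

\begin{proof}[Proof of Theorem~\ref{thm:clustering}]
We prove the bound for Steiner trees for arbitrary nonempty subsets of $S$, by induction on the number of sinks.
Make $F$ normal. If $\ell(F)\le4$, Lemma~\ref{lem:short} suffices.

Otherwise root $F$ at a leaf.
For every other vertex $v$, let $F_v$ be the subtree rooted at $v$, and let $L_v$ be the length of $F_v$ together with the edge from $v$ to its parent.
The child of the root has $L_v>4$. So there is a vertex $v$ with $L_v\ge2$ whose children $y$ all have $L_y<2$.
Since $v$ has at most two children, $\ell(F_v)<4$.
After normalizing $F_v$, Lemma~\ref{lem:short} gives a clustering of the sinks whose leaves lie in $F_v$.
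Its weight is at most $\frac73\max\{2,\ell(F_v)\}\le\frac73L_v$.

Deleting $F_v$ and the edge above it leaves a Steiner tree of length $\ell(F)-L_v$ for the other sinks.
By induction, they have a clustering of weight at most $\frac73(\ell(F)-L_v)+2$. We take the union of the two clusterings.
There are at most $n$ splitting steps, and each takes $O(n)$ time apart from the application of Lemma~\ref{lem:short}.
\end{proof}

\subsection{Gathering sinks at a vertex}

We use two operations to build a cluster. The first one turns a branch into timed trees.

\begin{lemma}\label{lem:branch}
Let $B$ be a branch at $v$ of length $l\le2$.
The sinks in $B$ can be served by at most two timed trees with roots at $\pi(v)$ and total length at most $l+(l-1)^+$.
The first root has height $1$. The second, if present, has height in $(1,l]$.
\end{lemma}

\begin{proof}
Root $B$ at $v$. Let $d_B$ denote distances along $B$, and let $D(y)$ be the largest distance $d_B$ from $y$ to a vertex in its subtree.
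If $D(v)\le1$, give every vertex $y$ the height $1-d_B(v,y)$.

Otherwise there is a vertex $y$ with parent $y'$ such that $D(y)\le1<D(y)+d_B(y,y')$.
Remove the subtree of $y$ and the edge $\{y,y'\}$.
The rest has length less than $l-1\le1$, and we turn it into the first timed tree as before.
For the second one, give every vertex $y''$ in the subtree of $y$ the height $D(y)-d_B(y,y'')\in[0,1]$.
Then join $y$ to a new root at $\pi(v)$ by an edge of length $d_B(y,v)$.
This root has height $D(y)+d_B(y,v)\in(1,l]$.
The total length is $l+d_B(y',v)<l+(l-1)$.
\end{proof}

The second operation combines timed trees whose roots are at the same point and have heights in $[1,H]$.
We sort the roots by height and make each a child of the next. This adds length at most $H-1$.
If some sink is within distance $\mu$ of that point, we can then add a new root at this sink, by an edge of length $\mu$.
We call the two steps together \emph{gathering}.
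Gathering adds length at most $H-1+\mu$, and it yields a cluster if $H+\mu\le3$.

\subsection{Clustering a short tree (Proof of Lemma~\ref{lem:short})}

Call $\weight(\Cscr)-L$ the \emph{overhead} of a clustering $\Cscr$.
We need overhead at most $2+\frac13L$ or at most $\frac43L$.
We use induction on $|X|$. If $|X|=1$, a single vertex of height $1$ has overhead $2$.

Let $|X|\ge2$. Then $F$ has an edge whose sides both have length at most $\frac L2$,
or a vertex with three branches of length at most $\frac L2$ each.
Indeed, if there is no such edge, orient every edge towards its side of length more than $\frac L2$.
Some vertex has only entering edges. It is not a leaf, and each of its branches has length less than $\frac L2$.

\paragraph{A central vertex.}
Suppose that the branches at $v$ have lengths $l_3\le l_2\le l_1\le\frac L2$.
The shortest branch contains a sink within distance $l_3$ of $\pi(v)$.
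Apply Lemma~\ref{lem:branch} to all three branches, and gather with $H=\max\{1,l_1\}$ and $\mu=l_3$.
We obtain a cluster because $1+l_3\le3$ and $l_1+l_3\le l_1+\frac12(L-l_1)\le\frac34L\le3$.
The overhead is at most
\[
2+2(l_1-1)^++(l_2-1)^++(l_3-1)^++l_3 .
\]
If $l_1\le1$, this is $2+l_3\le2+\frac13L$.
If $l_2\le1<l_1$, it is $2l_1+l_3\le\frac43L$.
If $l_2>1$, it is
\[
L+(l_1-1)+(l_3-1)^+\ \le\ L+\max\bigl\{\tfrac L2-1,\ L-3\bigr\}\ \le\ \tfrac43L .
\]

\paragraph{A central edge.}
Now suppose that $\{v,v'\}$ is an edge of length $g$, and that the sides containing $v$ and $v'$ have lengths $A,A'\le\frac L2\le2$.
Normalizing the two sides and applying the induction hypothesis to each gives weight at most $4+\frac43(L-g)$.
This is at most $\frac73L$ if $3L+4g\ge12$. So we may assume
\begin{equation}\label{eq:small}
\tfrac34L+g\ <\ 3 .
\end{equation}

The side of $v$ consists of two branches at $v$. Let $a\ge\mu$ be their lengths, with $a=\mu=0$ if $v$ is a leaf.
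Then $A=a+\mu$ and $\mu\le\frac A2\le\frac L4\le1$, and some sink of $X$ is within distance $\mu$ of $\pi(v)$.
Let $\xi:=(a-1)^+$. Define $a'$, $\mu'$, and $\xi'$ for the side of $v'$ in the same way.

We build a single cluster by gathering at $v$.
By Lemma~\ref{lem:branch}, the side of $v$ is served by timed trees of total length at most $A+\xi$
whose roots are at $\pi(v)$ and have heights in $[1,\max\{1,a\}]$.
(If $v$ is a leaf, take one vertex of height $1$.) The other side is treated as follows.
\begin{itemize}
\item If $a'\le1$, give $v'$ the height $\max\{a',1-g\}$, and let the heights decrease along its side according to the edge lengths.
All these heights lie in $[0,1]$.
An edge of length $g$ leads from $v'$ to a root at $\pi(v)$ with height $\max\{a'+g,1\}$.
\item If $a'>1$, apply Lemma~\ref{lem:branch} to the two branches forming the side of $v'$, and identify the two roots of height $1$.
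Since $\mu'\le1$, at most two trees remain. Their total length is at most $A'+\xi'$, and their roots have heights in $[1,a']$.
Either extend each of them to $\pi(v)$ by an edge of length $g$, or first combine them at cost at most $\xi'$ and extend the result.
Choose the cheaper option.
\end{itemize}
In both cases the length is at most $A'+g+\xi'+\min\{\xi',g\}$.
Now gather with $H:=\max\{1,a,a'+g\}$.
We obtain a cluster because $\max\{1,a\}+\mu\le2$ and, by \eqref{eq:small},
\[
a'+g+\mu\ \le\ A'+g+\tfrac12A\ =\ \tfrac12(L+A'+g)\ \le\ \tfrac34L+\tfrac12g\ <\ 3 .
\]
The overhead $E$ of this cluster satisfies
\begin{equation}\label{eq:overhead}
E\ \le\ 1+H+\mu+\xi+\xi'+\min\{\xi',g\}.
\end{equation}
Gathering at $v'$ instead gives a cluster whose overhead $E'$ satisfies the symmetric bound.
In the following case distinction, each case assumes that no earlier case applies, even after exchanging $v$ and $v'$.

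\medskip\noindent
\emph{Case 1: $a'+g\le\max\{1,a\}$.}
If $a\le1$, then $H=1$ and $\xi=\xi'=0$, so $E\le2+\mu\le2+\frac14L$.
If $a>1$, then $H=a$. Since $\xi'+\min\{\xi',g\}\le(a'+g-1)^+$, we get
\[
E\ \le\ 2a+\mu+(a'+g-1)^+\ \le\ \max\{2A,\ L+a-1\}\ \le\ \tfrac43L ,
\]
where we used $a\le A\le\frac L2$ and $L\le4$.

\medskip\noindent
In the remaining cases $H=a'+g$, and the corresponding number for $v'$ is $a+g$.
Adding \eqref{eq:overhead} and its symmetric version gives
\begin{equation}\label{eq:sum}
E+E'\ \le\ 2+L+g+2(\xi+\xi')+\min\{\xi,g\}+\min\{\xi',g\}.
\end{equation}

\noindent
\emph{Case 2: $a'\le1<A$.}
Here $\xi'=0$ and $1+\xi=\max\{1,a\}\le A$. So \eqref{eq:overhead} yields
$E\le A+a'+g+\mu\le L+\mu\le\frac54L$.

\medskip\noindent
\emph{Case 3: $A>1$.}
As Case 2 does not apply, $a'>1$. Hence $A'>1$, and by symmetry $a>1$.
Therefore $\xi+\xi'+g\le L-2$.
Using $\min\{\xi,g\}\le\frac13\xi+\frac23g$ and $\min\{\xi',g\}\le\frac13\xi'+\frac23g$ in \eqref{eq:sum}, we obtain
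\[
E+E'\ \le\ 2+L+\tfrac73(\xi+\xi'+g)\ \le\ \tfrac{10}3L-\tfrac83\ \le\ \tfrac83L ,
\]
because $L\le4$. So one of the two clusters has overhead at most $\frac43L$.

\medskip\noindent
\emph{Case 4: $A,A'\le1$.}
Now $\xi=\xi'=0$, and \eqref{eq:sum} gives $E+E'\le2+L+g$.
There is a third clustering: delete the edge $\{v,v'\}$, root each side at one of its sinks with height $1$,
and let the heights decrease according to the edge lengths. Its overhead is $4-g$.
The three overheads sum to at most $6+L$, so the smallest is at most $2+\frac13L$.

\medskip
The cases are exhaustive. Apart from the recursion on the two sides, the construction takes linear time,
so the total time is $O(|X|^2)$. \qed

\section{Final result}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:zst}]
For $b=0$, a single vertex of height $0$ at each sink is a clustering of weight $0$.
Theorem~\ref{thm:merging} turns it into a solution of length at most $\frac72\,\OPT$.
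\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bst}]
By Theorem~\ref{thm:zst} we may assume $b>0$.
Every feasible solution connects all sinks, so a $\rho$-approximate Steiner tree $F$ for $S$ has length at most $\rho\cdot\OPT$.
Theorems~\ref{thm:clustering} and~\ref{thm:merging} give a solution of length at most
\[
\tfrac73\,\ell(F)+\tfrac72\,\OPT\ \le\ \bigl(\tfrac72+\tfrac73\rho\bigr)\OPT .
\]
For $\rho=\ln4+\varepsilon$ \cite{BGRS} and small $\varepsilon$, the factor is less than $6.74$.
\end{proof}

For $\rho=1.288$ \cite{LZZZ} the factor is less than $6.51$.
If $F$ is a minimum spanning tree on the sinks, then $\rho=2$, and we get ratio $\frac{49}6<8.17$ in $O(n^2m)$ time.

The algorithm uses the finiteness of $M$ only to find the meeting points and the Steiner tree,
and the proof of Lemma~\ref{lem:lower} works with any feasible solution in place of an optimum one.
In a normed space, the midpoint of $u$ and $v$ is a meeting point by \eqref{eq:price}.
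With the approximation scheme of \cite{Arora}, we therefore obtain ratio $\frac{35}6+\varepsilon$
for \textsc{Bounded-Skew Tree} in the rectilinear plane, compared to $9$ in \cite{ZM}.

\section{Comments on further improvements}

The ratio $\frac72$ is tight for our zero-skew algorithm.
Let $\frac12<\alpha<\frac59$ and $\beta:=\frac2{1-\alpha}<\frac92$.
Take a complete binary tree of depth $N$. Give the root the label $1$,
and give the children of a vertex with label $r$ the labels $\alpha r$ and $(1-\alpha)r$.
The height of an inner vertex is its label.
Replace each leaf, say with label $r$, by a vertex of height $\frac13\beta r$ with two children of height $\frac16\beta r$,
each of which has two sinks of height $0$ as children.
Heights increase towards the root because $\alpha\beta<3$.
Let $M$ be the vertex set of this tree, with the path metric in which edge lengths are height differences.
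The tree itself is a feasible solution. Its length is the sum of all heights plus the height of the root,
so $\OPT\le N+\frac23\beta+1<N+4$.

The algorithm merges the two subtrees of each vertex, with this vertex as the meeting point.
By induction, it always uses construction (b), and the tree built for a vertex with label $r$ has root height $\beta r$.
For a replaced leaf this holds because $\delta=0$ in all three merges.
At an inner vertex of the original tree we have $\delta=(2\alpha-1)\beta r<\frac r2$.
So the cost $3r+\delta$ of (b) is less than the cost $4r-\delta$ of (a), and the new root has height $\alpha\beta r+2r=\beta r$.
The labels on each level sum to $1$, so the output has length at least $N(3+(2\alpha-1)\beta)$.
The ratio tends to $\frac72$ as $N\to\infty$ and $\alpha\to\frac59$.

A better ratio thus needs a different algorithm.
In this example, most of the loss comes from returning to an anchor after every merge.
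We do not know whether a ratio of $3$ can be achieved in general metric spaces.

\end{document}
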